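\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rX}{\mathbf{X}}
\newcommand{\rY}{\mathbf{Y}}
\newcommand{\rW}{\mathbf{W}}
\newcommand{\rB}{\mathbf{B}}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\ry}{\mathbf{y}}
\newcommand{\hX}{\widehat X}
\newcommand{\hW}{\widehat W}
\newcommand{\var}{\text{-}\mathrm{var}}
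\newcommand{\dy}{\mathrm{dy}}
\DeclareMathOperator{\osc}{osc}

\title{Optimal functional quantization and the Wong--Zakai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Wong--Zakai theorem for optimal functional quantizers. Replace a multidimensional Brownian motion, or a fractional Brownian motion with Hurst index $H\in(1/4,1/2)$, by an $n$-point quantizer that is optimal in mean square. Then the signature of the quantizer converges to the enhanced process, and the differential equations it drives converge as well. Earlier results require each component to be quantized separately.

The proof shows that the error of an optimal quantizer is an independent Gaussian process, up to a Cameron--Martin shift of energy $O(\log\log n)$. Along the way we find the second term in the asymptotics of the minimal quantization error, and the leading term in the error of the associated quadrature formula.

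For Brownian motion we obtain the best possible exponent of convergence in the H\"older rough path metric. We also show that, among stationary quantizers, asymptotic optimality forces the Stratonovich limit, while optimality up to any fixed factor larger than one does not.
\end{abstract}

\section{Introduction}

Functional quantization replaces the law of a stochastic process by finitely many weighted paths. The best understood case is that of a Gaussian process $X$ with error measured in $L^2([0,1];\bR^m)$. There, Luschgy and Pag\`es \cite{LP02,LP04} showed that optimal quantizers exist, that they satisfy $\hX=\bE[X|\hX]$, and that their error is given to first order by Shannon's distortion-rate function. Such quantizers provide deterministic quadrature formulas on path space and have been used to price path-dependent options \cite{PP05,Pag07}.

To quantize the solution of a stochastic differential equation, one solves the ordinary differential equation driven by each path of the codebook. With one driving signal, the classical Wong--Zakai phenomenon \cite{WZ65} produces the Stratonovich solution in the limit. With several, this can fail. Smooth paths may converge uniformly to Brownian motion while their areas converge to something other than the L\'evy area, and the limiting equation then acquires an extra drift \cite{Sus91}. The question is whether the quantizers converge as rough paths.

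Pag\`es and Sellami \cite{PS11} proved this for product quantizers of Brownian motion. Cass, dos Reis and Salkeld \cite{CRS19} built componentwise quantizers adapted to the H\"older norm and used them to describe the support of McKean--Vlasov equations. A central idea of \cite{CRS19} is that a stationary quantizer is a conditional expectation with values in the Cameron--Martin space. It therefore inherits rough path estimates from the noise, through the following martingale formula.

\begin{theorem}[\cite{FV10a,CRS19}]\label{thm:old}
Let $W$ be a Brownian motion in $\bR^m$ and let $\mathcal F=\mathcal F^1\vee\dots\vee\mathcal F^m$, where $\mathcal F^i$ is a finite sub-$\sigma$-algebra of $\sigma(W^i)$. Then the area of the path $\bE[W|\mathcal F]$ is the conditional expectation of the L\'evy area given $\mathcal F$.
\end{theorem}

The product structure of $\mathcal F$ is essential here, and an optimal quantizer of the vector-valued process has no reason to possess it. Its cells are not known explicitly, and the norm it minimises does not control areas. To our knowledge it has remained open, already for planar Brownian motion, whether optimal quantizers give the correct limit. Later work bounds the quantization error of Gaussian rough paths \cite{Sal22} and of It\^o processes \cite{HY26}, with codebooks chosen for those purposes, and does not address this question.

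\subsubsection*{Our contribution}

We answer the question positively. We keep the strategy of \cite{CRS19}, namely stationarity followed by a martingale formula, but derive the missing independence from optimality. Theorems \ref{thm:decomp} and \ref{thm:second} show that every optimal $n$-quantizer admits a decomposition
\[
X=\hX+Z+U,\qquad \bE\big[\|U\|_{\cH}^2\big]\le \log\log n+C .
\]
Here $Z$ is Gaussian, has independent components and is independent of $\hX$, while $U$ lies in the Cameron--Martin space $\cH$ and is very small in $L^2$. A martingale formula holds for $\hX+Z$, and translation by $U$ has a negligible effect on the rough path.

The main result is Theorem \ref{thm:WZ}. It gives convergence in the H\"older rough path metric for a class of Gaussian processes containing fractional Brownian motion with $H\in(1/4,1/2]$. The value $1/4$ is the threshold for the natural lift itself \cite{CQ02}. For Brownian motion, Theorem \ref{thm:BM} gives the rate $(\log n)^{\alpha-1/2}(\log\log n)^{1/2}$ in the $\alpha$-H\"older metric, whereas no $n$-point quantizer can beat $(\log n)^{\alpha-1/2}$. The same theorem gives convergence for all asymptotically optimal stationary quantizers. Theorem \ref{thm:anomaly} shows that this fails once a constant factor is lost.

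Two further results come from the same analysis. For Brownian motion in $\bR^m$, the minimal error satisfies
\begin{equation}\label{eq:two}
\fE_n^2=\frac{2m^2}{\pi^2\log n}\Big(1+\frac{\log\log n+O(1)}{2\log n}\Big),
\end{equation}
where the first term is due to \cite{LP04}. Theorem \ref{thm:weak} identifies the leading term of $\bE[F(X)]-\bE[F(\hX)]$ for smooth $F$. An expansion of this kind is the premise of the logarithmic Romberg extrapolation of \cite{PP05,Pag07}.

Several tools are borrowed from information theory. That good codes have nearly Gaussian errors, in the sense of relative entropy, is known for vector quantizers \cite{ZF96,KV15}. The tilting argument behind \eqref{eq:two} adapts the analysis of memoryless sources in \cite{ZYW97,KV12}.

Section \ref{sec:pre} collects the background. Section \ref{sec:error} studies the quantization error, and Section \ref{sec:mart} proves the martingale formula. The Wong--Zakai theorems are in Section \ref{sec:WZ}, and Appendix \ref{app} contains the proof of \eqref{eq:two}.

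\section{Preliminaries}\label{sec:pre}

\subsection{Notation and spaces}

Paths are defined on $[0,1]$, and $x_{s,t}=x_t-x_s$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_\beta$ for the $\beta$-H\"older seminorm and $\|\cdot\|_{q\var;[s,t]}$ for the $q$-variation on $[s,t]$. The piecewise linear interpolation of $x$ on the grid of mesh $2^{-l}$ is $x^{(l)}$.

Throughout, $n$ is large and $L=\log n$. Constants $c,C>0$ do not depend on $n$. We write $a_n\approx b_n$ if $ca_n\le b_n\le Ca_n$, and $\xi_n=O_\bP(a_n)$ if $\xi_n/a_n$ is tight.

\subsection{Gaussian Theory}

Let $X$ be a continuous centred Gaussian process in $\bR^m$ with $X_0=0$, i.i.d.\ components and law $\mu$. Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the eigenvalues of its covariance on $L^2([0,1];\bR^m)$, with orthonormal eigenvectors $e_k$. For a path $x$ put $x_k=\langle x,e_k\rangle$. The Cameron--Martin space $\cH$ has norm $\|u\|_\cH^2=\sum_k u_k^2/\lambda_k$.

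\begin{assumption}\label{ass}
There is $H\in(1/4,1/2]$ such that
\begin{enumerate}
\item[(i)] the covariance of a component has $\frac1{2H}$-variation at most $C|t-s|^{2H}$ over $[s,t]^2$;
\item[(ii)] $\cH$ embeds continuously in the Sobolev space $W^{\delta,2}$ for every $\delta<H+\frac12$;
\item[(iii)] $\lambda_k\approx k^{-1-2H}$.
\end{enumerate}
\end{assumption}

This assumption is in force from now on. Fractional Brownian motion with index $H$ satisfies it, by \cite[Chapter 15]{FV10b}, \cite{FV06} and \cite{Bro03} respectively. For Brownian motion each component has eigenvalues $\omega_k^{-2}$ and eigenvectors $\sqrt2\sin(\omega_kt)$, where $\omega_k=\pi(k-\frac12)$.

We use two standard inequalities. The first is Talagrand's transport inequality \cite{Tal96,FU04}. If $\gamma$ is a Gaussian measure on a separable Banach space with Cameron--Martin norm $|\cdot|$, then any probability measure $\nu$ can be coupled with $\gamma$ by a pair $(Y,Z)$ with
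\begin{equation}\label{eq:T2}
\bE\big[|Y-Z|^2\big]\le2\,\mathrm{Ent}(\nu\,|\,\gamma),
\end{equation}
where $\mathrm{Ent}$ is relative entropy.

The second is hypercontractivity \cite[Section 3.2]{DG99}. By a polynomial of degree $j$ in a Gaussian variable we mean an element of the sum of its Wiener chaoses of order at most $j$. If $P$ has degree $3$ and takes values in any finite-dimensional normed space, then $\bE|P|^4\le K_0(\bE|P|^2)^2$ with $K_0$ absolute. In particular, such polynomials converge in $L^2$ when they converge in probability. We also use the standard consequence of hypercontractivity that the largest absolute value among $2^k$ polynomials of degree $j\le2$, each of $L^2$ norm at most $\sigma$, has mean at most $C(k+1)^{j/2}\sigma$.

\begin{lemma}\label{lem:poly}
Let $(P_l)$ be countably many real polynomials of degree $3$ in a Gaussian variable $Z$, and let $Z'$ be an independent copy of $Z$. If $\sup_l|P_l(Z)-P_l(Z')|>\varepsilon$ with probability at most $1/(4K_0)$, then
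\[
\bE\Big[\sup_l\big|P_l(Z)-\bE[P_l(Z)]\big|\Big]\le2\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|P_l(Z)-P_l(Z')|$ over a finite subfamily. By Cauchy--Schwarz,
\[
\bE M^2\le\varepsilon^2+(\bE M^4)^{1/2}(4K_0)^{-1/2}\le\varepsilon^2+\tfrac12\bE M^2 ,
\]
so $\bE M\le2\varepsilon$. Apply Jensen's inequality in $Z'$ and then monotone convergence.
\end{proof}

\subsection{Quantization of Measures}

\begin{definition}
An $n$-quantizer is a Borel function $\hX$ of $X$ with at most $n$ values in $L^2([0,1];\bR^m)$, called codewords. It is stationary if $\bE[X|\hX]=\hX$. The infimum of $\bE\|X-\hX\|^2$ over $n$-quantizers is $\fE_n^2$, and $\hX$ is optimal if it attains this value. A sequence of $n$-quantizers is asymptotically optimal if $\bE\|X-\hX\|^2/\fE_n^2\to1$.
\end{definition}

Optimal quantizers exist and are stationary \cite{LP02}. The codewords of a stationary quantizer have the form $\bE[X\mathbf 1_A]/\bP[A]$, so they lie in $\cH$. We usually omit the index $n$ from $\hX$. For $\theta>0$ define
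\[
d(\theta)=\#\{k:\lambda_k>\theta\},\qquad R(\theta)=\frac12\sum_{k\le d(\theta)}\log\frac{\lambda_k}\theta,\qquad D(\theta)=\sum_k\lambda_k\wedge\theta .
\]
Let $\theta_n$ solve $R(\theta_n)=L$ and put $D_n=D(\theta_n)$. Since $D'(\theta)=d(\theta)=-2\theta R'(\theta)$ almost everywhere,
\begin{equation}\label{eq:slope}
D(\theta)-D(\theta')\le2\theta\big(R(\theta')-R(\theta)\big)\qquad\text{for }\theta'<\theta .
\end{equation}
Assumption \ref{ass}(iii) gives $d(\theta)\approx R(\theta)\approx\theta^{-1/(1+2H)}$ for small $\theta$. Therefore
\begin{equation}\label{eq:scales}
d(\theta_n)\approx d(2\theta_n)\approx L,\qquad\theta_n\approx L^{-1-2H},\qquad D_n\approx L\theta_n .
\end{equation}

Let $\mu_n$ be the centred Gaussian measure with eigenvectors $e_k$ and eigenvalues $\lambda_k\wedge\theta_n$. It differs from $\mu$ in finitely many coordinates, so it is carried by continuous paths. Its covariance is a function of that of $\mu$, so its components are i.i.d. Its Cameron--Martin space is $\cH$, with the norm
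\begin{equation}\label{eq:normn}
|u|_n^2=\sum_k\frac{u_k^2}{\lambda_k\wedge\theta_n}\ \ge\ \max\big\{\|u\|_\cH^2,\ \theta_n^{-1}\|u\|^2\big\}.
\end{equation}

\begin{lemma}\label{lem:embed}
Let $0<\beta<H$, $1/q=\beta+\frac12$ and $0<\kappa<H-\beta$. Then for $u\in\cH$ and $s<t$,
\[
\|u\|_{q\var;[s,t]}\le C|t-s|^\beta\min\big\{\|u\|_\cH,\ L^{-\kappa}|u|_n\big\}.
\]
\end{lemma}

\begin{proof}
With $\delta=1/q$, the variation embedding of \cite{FV06} bounds the left side by $C|t-s|^\beta\|u\|_{W^{\delta,2}}$. The first bound now follows from Assumption \ref{ass}(ii). For $\delta<\delta'<H+\frac12$, interpolation and \eqref{eq:normn} give
\[
\|u\|_{W^{\delta,2}}\le C\|u\|^{1-\delta/\delta'}\|u\|_{W^{\delta',2}}^{\delta/\delta'}\le C\theta_n^{(1-\delta/\delta')/2}|u|_n .
\]
By \eqref{eq:scales}, the exponent of $L$ tends to $-(H-\beta)$ as $\delta'\uparrow H+\frac12$.
\end{proof}

\subsection{Rough Paths}

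Fix $\alpha\in(1/4,H)$ with $p=1/\alpha$ not an integer, and let $N=\lfloor p\rfloor\in\{2,3\}$. For a path $x$ of finite $q$-variation with $q<2$, let $S(x)$ be its iterated Young integrals up to level $N$. For a function $A=(A^1,\dots,A^N)$ of $s<t$, with $A^j_{s,t}\in(\bR^m)^{\otimes j}$, set
\[
\|A\|_\alpha=\max_j\sup_{s<t}\frac{|A^j_{s,t}|}{|t-s|^{j\alpha}},\qquad
\|A\|_{p\var}=\max_j\sup_{(t_i)}\Big(\sum_i|A^j_{t_i,t_{i+1}}|^{p/j}\Big)^{j/p}.
\]
Let $\|A\|_\dy$ be defined as $\|A\|_\alpha$, with $[s,t]$ restricted to dyadic intervals. The inhomogeneous H\"older distance between rough paths is $\|\rx-\ry\|_\alpha$, and
\begin{equation}\label{eq:dyadic}
\|\rx-\ry\|_\alpha\le C\big(1+\|\rx\|_\dy+\|\ry\|_\dy\big)^{N-1}\|\rx-\ry\|_\dy .
\end{equation}
To see this, split an interval $[s,t]$ with dyadic endpoints into dyadic intervals $I$, at most two of each length. Then $\sum|I|^\alpha\le C|t-s|^\alpha$, and one expands Chen's relation.

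We quote two facts from \cite{FV10b}. By Chapter 15 and Assumption \ref{ass}(i), $S(X^{(l)})$ converges in probability, in $\|\cdot\|_\alpha$, to a rough path $\rX$. For Brownian motion this is the Stratonovich lift $\rW$. By Section 9.4, if $1/p+1/q>1$, the translation $T_u\rx$ of a geometric rough path by a path $u$ of finite $q$-variation is defined. It is jointly continuous and satisfies $T_uS(x)=S(x+u)$ for smooth paths. Young's inequality for the mixed integrals gives
\begin{equation}\label{eq:transl}
\big|(T_u\rx-\rx)^j_{s,t}\big|\le C\|u\|_{q\var;[s,t]}\Big(\|u\|_{q\var;[s,t]}+(1+\|\rx\|_\alpha)|t-s|^\alpha\Big)^{j-1}.
\end{equation}

\section{The Error of a Stationary Quantizer}\label{sec:error}

In this section we compare the error $X-\hX$ with a Gaussian process of law $\mu_n$. The quality of the comparison depends on a single number.

\begin{definition}
The redundancy of an $n$-quantizer $\hX$ is
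\[
\fr=\frac{\bE\|X-\hX\|^2-D_n}{2\theta_n}.
\]
\end{definition}

\subsection{Gaussian Decomposition}

\begin{theorem}\label{thm:decomp}
Let $\hX$ be a stationary $n$-quantizer with redundancy $\fr$. On an extension of the probability space,
\[
X=\hX+Z+U,
\]
where $Z$ has law $\mu_n$ and is independent of $\hX$, $U\in\cH$ almost surely, and $\bE\big[|U|_n^2\big]\le2\fr$.
\end{theorem}

\begin{proof}
Write $\theta=\theta_n$ and $d=d(\theta)$. For $c\in\cH$ let $\mu_n^c$ be the translate of $\mu_n$ by $c$. It is equivalent to $\mu$, and
\[
\log\frac{d\mu_n^c}{d\mu}(x)=L+\sum_{k\le d}\Big(\frac{x_k^2}{2\lambda_k}-\frac{(x_k-c_k)^2}{2\theta}\Big)+\sum_{k>d}\Big(\frac{x_kc_k}{\lambda_k}-\frac{c_k^2}{2\lambda_k}\Big),
\]
with the last series converging in $L^2(\mu)$.

For a codeword $c$ of probability $p_c>0$, let $\nu_c$ be the law of $X$ given $\hX=c$. Its density with respect to $\mu$ is $1/p_c$ on the cell of $c$, and its mean is $c$. Since $\sum_cp_c\log(1/p_c)\le L$,
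\[
\sum_cp_c\,\mathrm{Ent}(\nu_c\,|\,\mu_n^c)\le-\frac d2+\sum_{k\le d}\frac{\bE(X_k-\hX_k)^2}{2\theta}-\sum_{k>d}\frac{\bE\hX_k^2}{2\lambda_k}.
\]
For $k>d$ we have $\lambda_k\le\theta$, and stationarity gives $\bE\hX_k^2=\lambda_k-\bE(X_k-\hX_k)^2$. Hence
\[
-\frac{\bE\hX_k^2}{2\lambda_k}\le\frac{\bE(X_k-\hX_k)^2-\lambda_k}{2\theta}.
\]
Summing, and using $D_n=d\theta+\sum_{k>d}\lambda_k$, we obtain $\sum_cp_c\,\mathrm{Ent}(\nu_c\,|\,\mu_n^c)\le\fr$.

On the event $\hX=c$, use \eqref{eq:T2} to couple $X-c$ with a variable $Z$ of law $\mu_n$, and let $U$ be their difference. The conditional law of $Z$ does not depend on $c$, so $Z$ is independent of $\hX$. Averaging \eqref{eq:T2} over $c$ gives the bound on $U$.
\end{proof}

\subsection{Rate of Convergence for Optimal Quantizers}

The first order result $\fE_n^2/D_n\to1$ of \cite{LP04} says that optimal quantizers have redundancy $o(L)$. Rough signals require a much better bound, and we determine the redundancy up to a constant.

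\begin{theorem}\label{thm:second}
We have
\[
\fE_n^2=D_n+\theta_n\big(\log L+O(1)\big).
\]
Equivalently, optimal quantizers have redundancy $\frac12\log L+O(1)$. The upper bound is achieved by a codebook in the span of $\{e_k:k\le CL\}$. For Brownian motion, \eqref{eq:two} holds.
\end{theorem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

By \eqref{eq:scales}, a sequence of quantizers is therefore asymptotically optimal if and only if $\fr=o(L)$.

\subsection{Expansion of the Quadrature Error}

\begin{theorem}\label{thm:weak}
Let $F$ be twice differentiable on $C([0,1];\bR^m)$. Suppose that
\[
|F''(x)(u,v)|\le C\|u\|\|v\|,\qquad|(F''(x)-F''(y))(u,v)|\le\varpi(\|x-y\|_\infty)\|u\|\|v\|,
\]
where $\varpi$ is bounded, nondecreasing and $\varpi(0+)=0$. For asymptotically optimal stationary quantizers,
\[
\bE[F(X)]-\bE[F(\hX)]=\frac12\sum_k(\lambda_k\wedge\theta_n)\,\bE\big[F''(X)(e_k,e_k)\big]+o(D_n).
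\]
\end{theorem}

\begin{proof}
Let $\Delta=X-\hX=Z+U$. Then $\bE\|U\|^2\le2\theta_n\fr=o(D_n)$, while $\bE\|Z\|^2=D_n$ and $\bE\|Z\|^4\le3D_n^2$. So $\|\Delta\|^2/D_n$ is uniformly integrable. By Jensen's inequality $\bE\|\hX\|_\alpha\le\bE\|X\|_\alpha$, so convergence of $\Delta$ to zero in $L^2$ improves to $\|\Delta\|_\infty\to0$ in probability.

Expand $F(X)$ around $\hX$. The linear term has mean zero by stationarity. The remainder is at most $\varpi(\|\Delta\|_\infty)\|\Delta\|^2$, which has mean $o(D_n)$. In the quadratic term, replacing $\Delta$ by $Z$ costs $o(D_n)$ by Cauchy--Schwarz. By independence,
\[
\bE\big[F''(\hX)(Z,Z)\big]=\sum_k(\lambda_k\wedge\theta_n)\,\bE\big[F''(\hX)(e_k,e_k)\big].
\]
Replacing $\hX$ by $X$ on the right costs at most $D_n\bE[\varpi(\|\Delta\|_\infty)]=o(D_n)$.
\end{proof}

\begin{example}
Let $F(x)=\Phi\big(\int_0^1\varphi(x_t)dt\big)$, where $\Phi$ and $\varphi$ have bounded derivatives of orders one to three. For Brownian motion, the Riemann--Lebesgue lemma identifies the limit of the diagonal entries of $F''$, and Theorem \ref{thm:weak} gives
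\[
\log n\,\big(\bE[F(W)]-\bE[F(\hW)]\big)\longrightarrow\frac m{\pi^2}\,\bE\Big[\Phi'\Big(\int_0^1\varphi(W_t)dt\Big)\int_0^1\operatorname{tr}\varphi''(W_t)dt\Big].
\]
\end{example}

\section{Enhanced Quantizers}\label{sec:mart}

Here we prove the substitute for Theorem \ref{thm:old}, and use it to reduce the convergence of $S(\hX)$ to an estimate on $U$. Let $\hX$ be stationary, with $Z$ and $U$ as in Theorem \ref{thm:decomp}. Fix $\beta\in(\alpha,H)$ and take $q,\kappa$ as in Lemma \ref{lem:embed}. Then $1/p+1/q=\alpha+\beta+\frac12>1$, so we may define
\[
\rY=T_{-U}\rX .
\]
This is a rough path above $Y=X-U=\hX+Z$.

Let $v(s,t)$ be the variance of one component of $Z_{s,t}$. Its square root is the norm of the increment functional with respect to $|\cdot|_n$. Lemma \ref{lem:embed} gives
\begin{equation}\label{eq:v}
v(s,t)^{1/2}\le CL^{-\kappa}|t-s|^\beta .
\end{equation}

\subsection{The Martingale Formula}

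\begin{lemma}\label{lem:mart}
Given $\hX$, each coordinate of $\rY_{s,t}$ is a polynomial of degree $3$ in $Z$. Moreover
\[
\bE[\rY\,|\,\hX]=S(\hX)+\rB ,
\]
where $\rB$ vanishes at level one, its level two is $\frac12v(s,t)\,\mathrm{Id}$, and its level three, when $N=3$, has coordinates
\[
\frac{\delta_{ij}}2\int_s^tv(s,r)\,d\hX^k_r+\frac{\delta_{jk}}2\int_s^tv(r,t)\,d\hX^i_r+\frac{\delta_{ik}}2\int_s^t\big(v(s,t)-v(s,r)-v(r,t)\big)d\hX^j_r .
\]
\end{lemma}

\begin{proof}
For every $u\in\cH$ we have $u^{(l)}\to u$ in $q$-variation, because $u$ has finite $q'$-variation for some $q'<q$. By continuity of translation, $S(Y^{(l)})=T_{-U^{(l)}}S(X^{(l)})$ converges to $\rY$ in probability. On the event $\hX=c$, the coordinates of $S(c^{(l)}+Z^{(l)})_{s,t}$ are polynomials of degree $3$ in $Z$. So the convergence holds in $L^2$, which proves the first claim.

Expand these iterated integrals multilinearly and take expectations. Terms that are odd in $Z$ vanish. So do terms with two different components of $Z$, by independence. The remaining terms are computed from
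\[
\bE\int_s^rZ^i_{s,a}\,dZ^i_a=\tfrac12v(s,r),\qquad\bE\big[Z^i_{s,r}Z^i_{r,t}\big]=\tfrac12\big(v(s,t)-v(s,r)-v(r,t)\big),
\]
written for $Z^{(l)}$ and its increment variance $v^{(l)}$. This gives the stated formula with $c^{(l)}$ and $v^{(l)}$ in place of $\hX$ and $v$. The functions $v^{(l)}$ converge uniformly to $v$ and are bounded in $\beta$-H\"older norm in each variable. Since $\beta+1/q>1$, the Young integrals converge.
\end{proof}

\begin{lemma}\label{lem:bias}
We have $\bE\|\rB\|_\dy\le CL^{-2\kappa}$. If $N=2$, then also $\|\rB\|_{p\var}\le CL^{-2\kappa}$.
\end{lemma}

\begin{proof}
Level two is covered by \eqref{eq:v}. At level three, fix $I=[s,t]$. Since $v^{1/2}$ is a pseudometric, \eqref{eq:v} shows that each integrand in Lemma \ref{lem:mart} has $\beta$-H\"older seminorm at most $CL^{-2\kappa}|I|^\beta$ on $I$. Each also vanishes at an endpoint. By Young's inequality and Lemma \ref{lem:embed}, each coordinate is thus of the form $\ell_I(\hX)$, for a deterministic linear functional $\ell_I$ on $\cH$ of norm at most $CL^{-2\kappa}|I|^{3\beta}$.

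The variable $\ell_I(X)=\sum_k\ell_I(e_k)X_k$ is centred Gaussian, with this norm as its standard deviation. By stationarity, $\ell_I(\hX)=\bE[\ell_I(X)|\hX]$. Hence, with $I$ ranging over dyadic intervals,
\[
\bE\sup_I\frac{|\ell_I(\hX)|}{|I|^{3\alpha}}\le\bE\sup_I\frac{|\ell_I(X)|}{|I|^{3\alpha}}\le CL^{-2\kappa}\sum_{k\ge0}\sqrt{k+1}\,2^{-3k(\beta-\alpha)} .\qedhere
\]
\end{proof}

\subsection{Removing the Gaussian Part}

\begin{proposition}\label{pro:remove}
Let $\|\cdot\|_*$ be $\|\cdot\|_\dy$, or $\|\cdot\|_{p\var}$ with $N=2$. For a sequence of stationary $n$-quantizers, suppose that $\|\rY-\rX\|_*\to0$ in probability. Then $\|S(\hX)-\rX\|_*\to0$ in probability.
\end{proposition}

\begin{proof}
Let $(X',Z',U')$ be a copy of $(X,Z,U)$ that is conditionally independent of it given $\hX$, and define $\rX',\rY'$ accordingly. Both $X$ and $X'$ have law $\mu$. The hypothesis at level one and \eqref{eq:v} show that $X_t-X'_t=Z_t+U_t-Z'_t-U'_t$ tends to zero in probability at each dyadic time $t$. For fixed $l$, it follows that $\|S(X^{(l)})-S(X'^{(l)})\|_*\to0$ in probability. The laws of $\|\rX-S(X^{(l)})\|_*$ and $\|\rX'-S(X'^{(l)})\|_*$ do not depend on $n$, and they concentrate at zero as $l\to\infty$. Therefore $\|\rX-\rX'\|_*\to0$ in probability, and by hypothesis so does $\|\rY-\rY'\|_*$.

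Fix $\varepsilon>0$. Call a codeword $c$ bad if
\[
\bP\big[\|\rY-\rY'\|_*>\varepsilon\,\big|\,\hX=c\big]>\frac1{4K_0}.
\]
By Markov's inequality, $\hX$ is bad with probability tending to zero. Given $\hX=c$, the rough paths $\rY$ and $\rY'$ are the same function of the independent variables $Z$ and $Z'$. The norm $\|\cdot\|_*$ is a supremum of countably many linear functionals of the increments. So for every $c$ that is not bad, Lemmas \ref{lem:poly} and \ref{lem:mart} give
\[
\bE\big[\|\rY-S(c)-\rB\|_*\,\big|\,\hX=c\big]\le2\varepsilon .
\]
As $\varepsilon$ is arbitrary, $\|\rY-S(\hX)-\rB\|_*\to0$ in probability. Lemma \ref{lem:bias} and the hypothesis finish the proof.
\end{proof}

\section{Wong--Zakai Theorem}\label{sec:WZ}

We first treat all processes satisfying Assumption \ref{ass}. We then specialise to Brownian motion, where we obtain a rate and find how far optimality can be relaxed.

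\subsection{Optimal Quantizers of Gaussian Rough Paths}

\begin{theorem}\label{thm:WZ}
Let $X$ satisfy Assumption \ref{ass} and let $\alpha\in(1/4,H)$ with $1/\alpha\notin\mathbb N$. For every sequence of optimal $n$-quantizers,
\[
\|S(\hX)-\rX\|_\alpha\longrightarrow0\qquad\text{in probability.}
\]
The same holds for stationary $n$-quantizers with redundancy $O(L^\gamma)$ for some $0<\gamma<2(H-\alpha)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:second} it suffices to prove the second statement. Choose $\beta>\alpha$ and $\kappa$ with $\gamma/2<\kappa<H-\beta$. By Theorem \ref{thm:decomp}, $\eta=L^{-\kappa}|U|_n$ satisfies $\bE[\eta^2]\le CL^{\gamma-2\kappa}\to0$. By Lemma \ref{lem:embed}, $\|U\|_{q\var;[s,t]}\le C\eta|t-s|^\alpha$. So \eqref{eq:transl} gives $\|\rY-\rX\|_\alpha\to0$ in probability. Proposition \ref{pro:remove} gives convergence of $S(\hX)$ in $\|\cdot\|_\dy$, and \eqref{eq:dyadic} upgrades it to $\|\cdot\|_\alpha$.
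\end{proof}

\begin{corollary}\label{cor:ode}
Let $V_0,\dots,V_m$ be $\mathrm{Lip}^\varsigma$ vector fields with $\varsigma>1/\alpha$. For each codeword $c$ of an optimal $n$-quantizer, with weight $p_c$, let $y^c$ solve the Young equation
\[
dy_t=V_0(y_t)\,dt+\sum_{i=1}^mV_i(y_t)\,dc^i_t,\qquad y_0=\xi .
\]
Then $y^{\hX}$ converges in probability, in $\alpha$-H\"older norm, to the solution of the same equation driven by $\rX$. In particular $\sum_cp_c\delta_{y^c}$ converges weakly to the law of that solution.
\end{corollary}

\begin{proof}
The It\^o--Lyons map is Lipschitz on bounded sets for $\|\cdot\|_\alpha$, see \cite[Chapters 10 and 12]{FV10b}.
\end{proof}

\subsection{Brownian Motion}

Now let $X=W$ and $1/3<\alpha<\beta<1/2$, so that $N=2$. Here $\|u\|_\cH=\|\dot u\|$ and $\theta_n\approx L^{-2}$. For $u\in\cH$ put
\[
w_u(s,t)=\int_s^t\big(L|u_r|^2+L^{-1}|\dot u_r|^2\big)dr,\qquad\text{so that}\qquad w_u(0,1)\le CL^{-1}|u|_n^2 .
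\]
If $t-s>1/L$, let $(I_i)$ be a partition of $[s,t]$ into equal intervals with length in $[1/(2L),1/L]$. Otherwise let $(I_i)$ be the trivial partition. For $\tau=t-s$ write
\[
\bar\tau=\tau\wedge L^{-1},\qquad g(\tau)=\tau^{1/2}\bar\tau^{\beta}.
\]

\begin{lemma}\label{lem:parts}
For $u\in\cH$ and a continuous path $f$, we have $|u_{s,t}|\le Cw_u(s,t)^{1/2}$ and
\begin{equation}\label{eq:parts}
\Big|\int_s^tf_{s,r}\otimes du_r\Big|\le Cw_u(s,t)^{1/2}\Big(|f_{s,t}|+\Big(\sum_i\osc(f;I_i)^2\Big)^{1/2}\Big).
\end{equation}
For $f=u$ the right side is at most $Cw_u(s,t)$. Furthermore,
\begin{equation}\label{eq:parts2}
|u_{s,t}|\le C\bar\tau^{1/2}|u|_n,\quad\Big|\int_s^tu_{s,r}\otimes du_r\Big|\le C\bar\tau|u|_n^2,\quad\Big|\int_s^tf_{s,r}\otimes du_r\Big|\le C\|f\|_\beta\,g(\tau)|u|_n .
\end{equation}
\end{lemma}

\begin{proof}
If $\tau\le1/L$, then $\int_s^t|\dot u|\le\min\{w_u(s,t)^{1/2},\tau^{1/2}|u|_n\}$, and all claims follow.

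Otherwise write $I_i=[t_i,t_{i+1}]$. Both $\int_{I_i}|\dot u|$ and $\sup_{I_i}|u|$ are at most $Cw_u(t_i,t_{i+1})^{1/2}$. Summation by parts gives
\[
\int_s^tf_{s,r}\otimes du_r=f_{s,t}\otimes u_t-\sum_if_{t_i,t_{i+1}}\otimes u_{t_{i+1}}+\sum_i\int_{I_i}f_{t_i,r}\otimes du_r ,
\]
and \eqref{eq:parts} follows by Cauchy--Schwarz. The case $f=u$ uses $\osc(u;I_i)^2\le w_u(t_i,t_{i+1})$. For \eqref{eq:parts2}, use the bound on $w_u(0,1)$, together with $\sum_i\osc(f;I_i)^2\le C\|f\|_\beta^2\tau L^{1-2\beta}$ and $\tau^\beta L^{-1/2}\le g(\tau)$.
\end{proof}

\begin{theorem}\label{thm:BM}
Let $\hW$ be a sequence of stationary $n$-quantizers of Brownian motion in $\bR^m$.
\begin{enumerate}
\item[(a)] If they are optimal, or more generally if $\fr=O(\log L)$, then for $\alpha\in(1/3,1/2)$,
\[
\|S(\hW)-\rW\|_\alpha=O_\bP\Big((\log n)^{\alpha-1/2}(\log\log n)^{1/2}\Big).
\]
\item[(b)] If they are asymptotically optimal, then $\|S(\hW)-\rW\|_{p\var}\to0$ in probability for $p\in(2,3)$.
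\end{enumerate}
\end{theorem}

\begin{proof}
The first level of $\rW-\rY$ is $U$, and its second level is
\begin{equation}\label{eq:level2}
\int_s^tW_{s,r}\otimes dU_r+\int_s^tU_{s,r}\otimes dW_r-\int_s^tU_{s,r}\otimes dU_r .
\end{equation}
The middle term is $U_{s,t}\otimes W_{s,t}$ minus the transpose of the first.

(a) We have $|U|_n=O_\bP(\sqrt{\log L})$. Note that $\bar\tau\le g(\tau)$ and $\tau^\beta\bar\tau^{1/2}\le g(\tau)$. By \eqref{eq:parts2}, the expression \eqref{eq:level2} is therefore at most $C(\|W\|_\beta+|U|_n)|U|_n\,g(\tau)$. The suprema of $\bar\tau^{1/2}/\tau^\alpha$ and $g(\tau)/\tau^{2\alpha}$ are attained at $\tau=1/L$, and equal $L^{\alpha-1/2}$ and $L^{2\alpha-\beta-1/2}$. Since $\beta>\alpha$, the second is smaller by a power of $L$. Hence $\|\rW-\rY\|_\alpha=O_\bP(L^{\alpha-1/2}\sqrt{\log L})$.

The first level of $\rY-S(\hW)$ is $Z$. By \eqref{eq:parts2}, $Z_{s,t}$ has standard deviation at most $C\bar\tau^{1/2}$. With $I$ ranging over dyadic intervals,
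\[
\bE\sup_I\frac{|Z_I|}{|I|^\alpha}\le C\sum_{k\ge0}\sqrt{k+1}\,2^{k\alpha}\big(2^{-k}\wedge L^{-1}\big)^{1/2}\le CL^{\alpha-1/2}\sqrt{\log L}.
\]
The second level of $\rY-S(\hW)$ is
\begin{equation}\label{eq:levelZ}
\int_s^t\hW_{s,r}\otimes dZ_r+\int_s^tZ_{s,r}\otimes d\hW_r+\int_s^tZ_{s,r}\otimes dZ_r ,
\end{equation}
understood as the limit along piecewise linear interpolations.

For deterministic $f$, the standard deviation of the Wiener integral $\int_s^tf_{s,r}dZ^j_r$ is the norm of the corresponding functional for $|\cdot|_n$. By \eqref{eq:parts2} this is at most $C\|f\|_\beta g(\tau)$. Given $\hW$, this bounds the first term of \eqref{eq:levelZ}, and the second after integration by parts. For the off-diagonal entries of the third term, condition on $Z^i$ and use $\bE\|Z\|_\beta^2\le\bE\|W\|_\beta^2$, which holds because $\mu_n$ has smaller covariance than $\mu$. The diagonal entries are $\frac12(Z^i_{s,t})^2$.

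So, given $\hW$, \eqref{eq:levelZ} is a polynomial of degree $2$ with $L^2$ norm at most $C(1+\|\hW\|_\beta)g(\tau)$. By Jensen's inequality, $\bE\|\hW\|_\beta\le\bE\|W\|_\beta$. The contribution of \eqref{eq:levelZ} to $\bE\|\rY-S(\hW)\|_\dy$ is thus at most
\[
C\sum_{k\ge0}(k+1)\,2^{2k\alpha}g(2^{-k})\le CL^{2\alpha-\beta-1/2}\log L=o(L^{\alpha-1/2}).
\]
Adding the estimates and applying \eqref{eq:dyadic} proves (a).

(b) Now $\fr=o(L)$, so $w=w_U$ satisfies $\bE[w(0,1)]\to0$. Define
\[
w'(s,t)=L\int_s^t\osc\big(W;[r-L^{-1},r+L^{-1}]\cap[0,1]\big)^2dr .
\]
Then $\bE[w'(0,1)]\le C$, and $\sum_i\osc(W;I_i)^2\le2w'(s,t)$ when $t-s>1/L$. By Lemma \ref{lem:parts}, $|U_{s,t}|\le Cw(s,t)^{1/2}$, and \eqref{eq:level2} is at most
\[
Cw(s,t)^{1/2}\Big(\|W\|_{p\var;[s,t]}+w'(s,t)^{1/2}+w(s,t)^{1/2}\Big).
\]
The functions $w,w'$ are additive and $p>2$. Cauchy--Schwarz over a partition gives
\[
\|\rW-\rY\|_{p\var}\le Cw(0,1)^{1/2}\Big(1+\|W\|_{p\var;[0,1]}+w'(0,1)^{1/2}+w(0,1)^{1/2}\Big),
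\]
which tends to zero in probability. Apply Proposition \ref{pro:remove}.
\end{proof}

\begin{remark}
The exponent in (a) cannot be improved by any $n$-quantizer. Anderson's inequality and the small ball estimate of \cite{BR92} give
\[
\bP\big[\|W-\hW\|_\alpha\le\varepsilon\big]\le n\exp\big(-c\,\varepsilon^{-2/(1-2\alpha)}\big),
\]
which tends to zero when $\varepsilon$ is a small multiple of $L^{\alpha-1/2}$. We do not claim that the factor $(\log\log n)^{1/2}$ is necessary. By continuity of the It\^o--Lyons map, both parts of the theorem carry over to the Stratonovich equation in Corollary \ref{cor:ode}.
\end{remark}

\subsection{Failure under the Loss of a Constant Factor}

For a planar path let $A(x)=\frac12\int_0^1(x^1dx^2-x^2dx^1)$, and let $A(W)$ be the L\'evy area. It is the terminal value of a differential equation driven by the path.

\begin{theorem}\label{thm:anomaly}
Let $m=2$ and $\delta>0$. There exist $a>0$ and stationary $n$-quantizers $\hW$ such that $\bE\|W-\hW\|^2\le(1+\delta)\fE_n^2$ for large $n$, and
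\[
A(\hW)\longrightarrow A(W)-a\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}
Let $f_k(t)=\sqrt2\sin(\omega_kt)/\omega_k$, so that $W^i=\sum_k\xi^i_kf_k$ with independent standard Gaussians $\xi^i_k$. Fix $\varepsilon\in(0,1/2)$ and put
\[
J=\lfloor\varepsilon L\rfloor,\qquad n_0=\lfloor n2^{-J}\rfloor,\qquad K=\lceil C_0L\rceil .
\]
Let $\hW^0$ be an optimal $n_0$-quantizer of the series truncated at $k\le K$. The remaining terms are independent and centred, so $\hW^0$ is a stationary quantizer of $W$. If $C_0$ is large enough, Theorem \ref{thm:second} shows that its redundancy at level $n_0$ is $O(\log L)$. By Theorem \ref{thm:BM}, $A(\hW^0)\to A(W)$ in probability.

For $k\in\mathcal K=\{K+1,K+3,\dots,K+2J-1\}$, let $s_k$ be the sign of $\xi^1_k+\xi^2_{k+1}$. These signs are independent of each other and of $\hW^0$. Define
\[
\hW=\bE\big[W\,\big|\,\hW^0,(s_k)_{k\in\mathcal K}\big]=\hW^0+V,\qquad V=\pi^{-1/2}\sum_{k\in\mathcal K}s_k\,(f_k,f_{k+1}).
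\]
This is a stationary quantizer with at most $n_02^J\le n$ values, and its error is at most that of $\hW^0$. By \eqref{eq:slope} and \eqref{eq:scales}, that error is at most $(1+C\varepsilon+o(1))D_n$. Since $D_n\le\fE_n^2$, we obtain the required bound by taking $\varepsilon$ small.

The cross terms in $A(\hW^0+V)$ have the form $\sum_ks_kb_k(\hW^0)$ with $b_k$ linear. After integration by parts, $b_k(W)$ is a Wiener integral whose integrand is bounded by $C/K$. By Jensen's inequality, the cross terms have second moment at most $CJ/K^2\to0$.

It remains to compute $A(V)$. When $k-l$ is odd, direct integration gives
\[
a_{k,l}:=\int_0^1(f_k\,df_l-f_l\,df_k)=\frac2{\pi(k-l)}\Big(\frac1{\omega_k}+\frac1{\omega_l}\Big).
\]
We have $A(V)=\frac1{2\pi}\sum_{k,l\in\mathcal K}s_ks_l\,a_{k,l+1}$. For $k\ne l$, $|a_{k,l+1}|\le C/(K|k-l|)$, so the off-diagonal part has second moment at most $CJ/K^2\to0$. The diagonal part is deterministic, and equals
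\[
-\frac1{\pi^2}\sum_{j=K+1}^{K+2J}\frac1{\omega_j}\longrightarrow-\frac1{\pi^3}\log\Big(1+\frac{2\varepsilon}{C_0}\Big)=:-a .\qedhere
\]
\end{proof}

These quantizers are conditional expectations on finite partitions, which is the property used throughout the paper. Their cells need not be Voronoi cells.

\appendix
\section{Proof of Theorem \ref{thm:second}}\label{app}

\subsection{Lower Bound}

Let $\theta=\theta_n$ and $d=d(\theta)$. Put $\psi(x)=\theta\sum_{k\le d}x_k^2/\lambda_k+\sum_{k>d}x_k^2$, so that $\bE[\psi(X)]=D_n$. For $c\in L^2$ define
\[
M_c=\frac{\|X-c\|^2-\psi(X)}{2\theta}=\sum_{k\le d}\Big(\frac{(X_k-c_k)^2}{2\theta}-\frac{X_k^2}{2\lambda_k}\Big)+\sum_{k>d}\frac{c_k^2-2c_kX_k}{2\theta}.
\]
Gaussian integration gives
\[
\bE\big[e^{-M_c}\big]=e^{-R(\theta)}\exp\Big(\sum_{k>d}\frac{c_k^2}{2\theta}\Big(\frac{\lambda_k}\theta-1\Big)\Big)\le\frac1n .
\]

Under the probability measure with density proportional to $e^{-M_c}$, the coordinates remain independent. For $k\le d$ we have $X_k=c_k+\sqrt\theta\zeta_k$ with $\zeta_k$ standard Gaussian. The $k$th term of $M_c$ is then $\frac12(1-\theta/\lambda_k)\zeta_k^2$ plus an affine function of $\zeta_k$. Its characteristic function has modulus at most $(1+t^2/4)^{-1/4}$ if $\lambda_k>2\theta$. By \eqref{eq:scales} the number of such indices is of order $L$. Fourier inversion shows that $M_c$ has density at most $C/\sqrt L$ under the tilted measure.

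It follows that $\bP[M_c\le y]\le Ce^y/(n\sqrt L)$ for all real $y$. For any $n$ codewords, a union bound gives $\bP[\min_cM_c\le y]\le Ce^y/\sqrt L$. Thus $\bE[\min_cM_c]\ge\frac12\log L-C$, and $\fE_n^2\ge D_n+\theta_n(\log L-C)$.

\subsection{Upper Bound}

Now let $\theta$ solve $R(\theta)=R:=L-\frac12\log L$, and let $d=d(\theta)\approx L$. From $R'(\theta)=-d(\theta)/(2\theta)$ we get $\theta/\theta_n=1+O(\log L/L)$. By \eqref{eq:slope},
\[
D(\theta)\le D_n+\theta_n(\log L+C).
\]
It therefore suffices to find a codebook in the span of $e_1,\dots,e_d$ with mean square error at most $D(\theta)+C\theta$.

Identify this span with $\bR^d$ and put $\sigma_k=\lambda_k-\theta$. Take the codeword $0$ together with $n-1$ independent copies of a centred Gaussian vector $Y$ whose coordinates are independent with variances $\sigma_k$. Fix $x\in\bR^d$ and write $x_k=\sqrt{\lambda_k}\,\xi_k$. Let $Q=|x-Y|^2$, and for $\tau>0$ define
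\[
G(\tau)=-2\tau\log\bE\big[e^{-Q/2\tau}\big]-2\tau R=\tau\sum_{k\le d}\Big(\log\Big(1+\frac{\sigma_k}\tau\Big)+\frac{x_k^2}{\tau+\sigma_k}\Big)-2\tau R .
\]
Differentiation gives
\[
G(\theta)=\theta\sum_{k\le d}\xi_k^2,\qquad G'(\theta)=\sum_{k\le d}\frac{\sigma_k}{\lambda_k}(\xi_k^2-1),\qquad G''(\tau)\le-\sum_{k\le d}\frac{\sigma_k^2}{\tau(\tau+\sigma_k)^2}.
\]
At least $cd$ indices have $\sigma_k\ge\theta$, so $G''\le-c_1d/\theta$ on $[\theta/2,2\theta]$ for some $c_1>0$.

Call $x$ typical if $|G'(\theta)|\le c_1d/2$ and $\sum_{k\le d}\xi_k^6\le16d$. Moment inequalities for independent sums show that $(X_k)_{k\le d}$ is typical outside an event whose probability is smaller than any power of $1/L$. For typical $x$ there is $\tau\in[\theta/2,2\theta]$ with $G'(\tau)=0$, and
\begin{equation}\label{eq:s}
s:=G(\tau)\le G(\theta)+\frac{\theta\,G'(\theta)^2}{2c_1d}.
\end{equation}

Let $\bP_\tau$ be the law of $Y$ tilted by $e^{-Q/2\tau}$. The equation $G'(\tau)=0$ says that $\bE_\tau[Q]=s$, and
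\[
\frac{d\bP}{d\bP_\tau}=\exp\Big(\frac{Q-s}{2\tau}-R\Big).
\]
Under $\bP_\tau$, the variables $x_k-Y_k$ are independent Gaussians with mean $\tau x_k/(\tau+\sigma_k)$ and variance $\tau\sigma_k/(\tau+\sigma_k)$. The squared means are at most $16\theta\xi_k^2$. The variances are at most $2\theta$, and at least $\theta/3$ when $\sigma_k\ge\theta$. So $Q$ has variance of order $\theta^2d$, and the centred third absolute moments of its terms sum to at most $C\theta^3d$.

By the Berry--Esseen theorem there is a constant $K_1\ge4$ such that, for large $n$ and all integers $1\le y\le L^{1/4}$,
\[
\bP_\tau\big[s+K_1\theta(y-1)<Q\le s+K_1\theta y\big]\ge d^{-1/2}.
\]
Undoing the tilt and using $e^{-R}=\sqrt L/n$, we find
\[
\bP[Q\le s+K_1\theta y]\ge e^{-R}e^{y-1}d^{-1/2}\ge c\,e^y/n .
\]
Hence all $n-1$ random codewords are at squared distance more than $s+K_1\theta y$ from $x$ with probability at most $\exp(-ce^y)$. If this happens for $y=\lfloor L^{1/4}\rfloor$, or if $x$ is not typical, use the codeword $0$. For typical $x$, the expected squared distance to the codebook is then at most
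\[
s+C\theta+|x|^2\exp\big(-ce^{L^{1/4}}\big).
\]

Now integrate over $x$. We have $\bE[G(\theta)]=\theta d$ and $\bE[G'(\theta)^2]\le2d$. Atypical $x$ contribute $o(\theta)$, by Cauchy--Schwarz. By \eqref{eq:s}, the error in $\bR^d$ is at most $\theta d+C\theta$. Adding $\sum_{k>d}\lambda_k$ gives $D(\theta)+C\theta$, and some realisation of the codebook achieves this bound.

\subsection{The Brownian Constants}

Let $\nu=1/(\pi\sqrt\theta)$ and let $j=\nu+O(1)$ be the number of $k$ with $k-\frac12<\nu$. Using Stirling's formula for the first sum,
\[
R(\theta)=m\sum_{k\le j}\log\frac\nu{k-\frac12}=m\nu+O(1),\qquad
D(\theta)=m\Big(j\theta+\sum_{k>j}\omega_k^{-2}\Big)=\frac{2m}{\pi^2\nu}+O(\nu^{-2}).
\]
Thus $D_n=2m^2/(\pi^2L)+O(L^{-2})$ and $\theta_n=m^2/(\pi^2L^2)+O(L^{-3})$, which gives \eqref{eq:two}. \qed

\begin{thebibliography}{ZYW97}
\bibitem[BR92]{BR92} P. Baldi and B. Roynette, Some exact equivalents for the Brownian motion in H\"older norm, \emph{Probab. Theory Related Fields} 93 (1992).
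\bibitem[Bro03]{Bro03} J. C. Bronski, Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions, \emph{J. Theoret. Probab.} 16 (2003).
\bibitem[CQ02]{CQ02} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).
\bibitem[CRS19]{CRS19} T. Cass, G. dos Reis and W. Salkeld, Rough functional quantization and the support of McKean--Vlasov equations, arXiv preprint (2019).
\bibitem[DG99]{DG99} V. H. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer (1999).
\bibitem[FU04]{FU04} D. Feyel and A. S. \"Ust\"unel, Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space, \emph{Probab. Theory Related Fields} 128 (2004).
\bibitem[FV06]{FV06} P. Friz and N. Victoir, A variation embedding theorem and applications, \emph{J. Funct. Anal.} 239 (2006).
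\bibitem[FV10a]{FV10a} P. Friz and N. Victoir, Differential equations driven by Gaussian signals, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).
\bibitem[FV10b]{FV10b} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press (2010).
\bibitem[HY26]{HY26} X. He and F. Yuan, Sharp functional quantization and empirical Wasserstein rates for It\^o processes, arXiv:2608.07879 (2026).
\bibitem[KV12]{KV12} V. Kostina and S. Verd\'u, Fixed-length lossy compression in the finite blocklength regime, \emph{IEEE Trans. Inform. Theory} 58 (2012).
\bibitem[KV15]{KV15} V. Kostina and S. Verd\'u, The output distribution of good lossy source codes, \emph{Information Theory and Applications Workshop} (2015).
\bibitem[LP02]{LP02} H. Luschgy and G. Pag\`es, Functional quantization of Gaussian processes, \emph{J. Funct. Anal.} 196 (2002).
\bibitem[LP04]{LP04} H. Luschgy and G. Pag\`es, Sharp asymptotics of the functional quantization problem for Gaussian processes, \emph{Ann. Probab.} 32 (2004).
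\bibitem[Pag07]{Pag07} G. Pag\`es, Quadratic optimal functional quantization of stochastic processes and numerical applications, arXiv:0706.4450 (2007).
\bibitem[PP05]{PP05} G. Pag\`es and J. Printems, Functional quantization for numerics with an application to option pricing, \emph{Monte Carlo Methods Appl.} 11 (2005).
\bibitem[PS11]{PS11} G. Pag\`es and A. Sellami, Convergence of multi-dimensional quantized SDE's, \emph{S\'eminaire de Probabilit\'es XLIII} (2011), arXiv:0801.0726.
\bibitem[Sal22]{Sal22} W. Salkeld, Small ball probabilities, metric entropy and Gaussian rough paths, \emph{J. Math. Anal. Appl.} 506 (2022).
\bibitem[Sus91]{Sus91} H. J. Sussmann, Limits of the Wong--Zakai type with a modified drift term, in \emph{Stochastic Analysis}, Academic Press (1991).
\bibitem[Tal96]{Tal96} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996).
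\bibitem[WZ65]{WZ65} E. Wong and M. Zakai, On the convergence of ordinary integrals to stochastic integrals, \emph{Ann. Math. Statist.} 36 (1965).
\bibitem[ZF96]{ZF96} R. Zamir and M. Feder, On lattice quantization noise, \emph{IEEE Trans. Inform. Theory} 42 (1996).
\bibitem[ZYW97]{ZYW97} Z. Zhang, E.-H. Yang and V. K. Wei, The redundancy of source coding with a fidelity criterion I: known statistics, \emph{IEEE Trans. Inform. Theory} 43 (1997).
\end{thebibliography}

\end{document}
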